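# Two-Loop Matrix Elements of the Penguin Operators in $b\to s\gamma^*$ for Arbitrary Photon Virtuality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the two-loop matrix elements $\langle s\gamma^*|P_i|b\rangle$ of the QCD penguin operators $P_3,\dots,P_6$ in the NDR scheme, with exact dependence on $q^2$ and $m_c$. They are expressed through the known form factors of the current–current operators, one-loop functions, and two new functions given as convergent three-fold integrals. This extends the two-loop $b\to s\gamma$ amplitude of all six four-quark operators off the photon mass shell, as required for $b\to s\ell^+\ell^-$. The result reproduces the four known two-loop anomalous dimensions that govern its scale dependence.

## 1 Introduction

Two-loop matrix elements of four-quark operators enter both $B\to X_s\gamma$ and $b\to s\ell^+\ell^-$. Their present status is as follows.

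- For a real photon, $\langle s\gamma|Q_2|b\rangle$ was found as a series in $z=m_c^2/m_b^2$ by Greub, Hurth and Wyler [1]. Buras, Czarnecki, Misiak and Urban confirmed it and extended it to $O(z^6)$ [2].
- The latter authors then removed the expansion in $z$ and included all four-quark operators [3].
- For the current–current operators, closed two-loop formulae and the three-loop real-photon amplitude are available [4]. Their NNLO interference with the dipole operator is known with exact $m_c$ dependence [5].
- For a virtual photon, the current–current operators were treated in [6–10]. Asatrian, Greub and Virto [11] give their form factors analytically in $q^2$ and $m_c$, separated by quark charge.

Thus all operators are covered at $q^2=0$, but only two of them at $q^2\neq0$. To our knowledge, the two-loop $b\to s\gamma^*$ form factors of the penguin operators have not been calculated. Related diagrams with a virtual gluon occur in the non-leptonic penguin amplitude [12].

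In the present paper we supply these form factors. They cannot be read off from [11], for two reasons. Fierz identities fail in $d\ne4$, which generates finite terms. Moreover, the penguin operators contain right-handed $b$ quarks, so chirality-flipping loops appear that have no counterpart for $Q_2$. The idea of relating different insertions by $\epsilon$-dependent factors is taken from [3]. We locate the poles by asymptotic expansion, the method of [2].

## 2 Two-Loop Contribution to $\langle s\gamma^*|P_i|b\rangle$

### 2.1 Preface

Let $G_k=\gamma^{\mu_1}\cdots\gamma^{\mu_k}\otimes\gamma_{\mu_1}\cdots\gamma_{\mu_k}$. We use the basis of [13]:

- $P_2=Q_2$ is $G_1$ between $(\bar s_L c_L)$ and $(\bar c_L b_L)$.
- $P_3$ and $P_5$ are $G_1$ and $G_3$ between $(\bar s_Lb_L)$ and $\sum_q(\bar qq)$, with five flavours.
- $P_1$, $P_4$ and $P_6$ are the colour-octet versions of these three.
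- $P_7$ and $P_8$ are the dipole operators, and $P_9=\frac{e^2}{16\pi^2}(\bar s_L\gamma^\mu b_L)(\bar\ell\gamma_\mu\ell)$.

The evanescent structures are $G_3-16G_1$ for $P_{1,2}$ and $G_5-20G_3+64G_1$ for the penguins.

We set $d=4-2\epsilon$, $m_b=1$, $m_{u,d,s}=0$, $s=q^2$, $\bar x=1-x$ and $a=C_F\alpha_s/4\pi$. The quark in the loop has charge $Q$ and mass $m=\sqrt z$. The usual $\overline{\rm MS}$ factors are understood. The $b$ and $s$ momenta are $p$ and $p'$, and the photon polarization is $\eta$. Square brackets around vectors denote antisymmetrized products of Dirac matrices. The tree amplitudes of $P_7$ and $P_9$ are

$$T_7=\frac{e}{8\pi^2}\bar u[\eta q]P_Ru,\qquad T_9=\frac{e}{16\pi^2}\bar u\,(q^2\not\!\eta-q\!\cdot\!\eta\not\!q)P_Lu .$$

We write the renormalized matrix elements as

$$\langle P_i\rangle=\sum_{j=7}^9Y_i^{(j)}\langle P_j\rangle+\frac{\alpha_s}{4\pi}R_i,\qquad R_i=R_i^{(7)}T_7+R_i^{(9)}T_9 .\tag{1}$$

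The $\langle P_j\rangle$ include their own $O(\alpha_s)$ corrections, which absorb the infrared-divergent factorized diagram. In the notation of [6,11], $R_i^{(j)}=-F_i^{(j)}$.

The known input is

$$R_2=A+B+C,\qquad R_1=-\tfrac16(A+B)+\tfrac43C .\tag{2}$$

Here $B\propto Q_d$ comes from the diagrams $M_{1,2}$ of [2], and $A\propto Q_u$ from $M_{3,4}$. The term $C\propto Q_u$ comes from diagrams with the gluon inside the quark loop, and is a multiple of $T_9$. Each term includes its counterterms. The charge-separated results of [11] determine all three. Subscripts $0,c,b$ will indicate the loop mass, with $Q_u=2/3$ kept fixed.

**Dirac weights.** Decompose the quark loop $S=\langle q(0)\bar q(0)\rangle$ into parts $S_n$ containing antisymmetrized products of $n$ Dirac matrices. Any contraction of the operator then has the form $\sum_nc_n\,\bar sS_nb$.

With one photon or one gluon attached to the loop, only $n=1,2$ occur. With both attached, Furry's theorem leaves $n=0,3,4$. The bare tadpole gives $\bar sP_Rb$, which has no on-shell matrix element [3].

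A contraction is *closed* if it forms a Dirac trace, and *open* otherwise. Open contractions exist for $q=s,b$. Even $n$ occur only in the open $b$ contraction, where they multiply $b_R$.

In terms of the antisymmetrized structures $H_k$,

$$G_3=H_3+(3d-2)H_1,\qquad G_5=H_5+10(d-2)H_3+(15d^2-30d+16)H_1 .$$

These relations give the closed weights directly. With $\nu=d-2n$, the open weights of $G_1,G_3,G_5$ are $(-1)^n\nu$ times, respectively,

$$1,\qquad 6d-4-\nu^2,\qquad \nu^4-20(d-2)\nu^2+60d^2-160d+80 .$$

Table 1 lists the entries we need.

| | $c_1$ | $c_3$ | $c_0$ | $c_2$ | $c_4$ |
|---|---|---|---|---|---|
| open $G_1$ | $-2+2\epsilon$ | $2+2\epsilon$ | $4-2\epsilon$ | $-2\epsilon$ | $-4-2\epsilon$ |
| open $G_3$ | $-32+40\epsilon$ | $32-8\epsilon-48\epsilon^2$ | $16+8\epsilon$ | $-40\epsilon$ | $-16+104\epsilon$ |
| open $G_5$ | $-512+960\epsilon-160\epsilon^2$ | | | $-800\epsilon$ | |
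| closed $G_1$ | $-4$ | $0$ | | | |
| closed $G_3$ | $-40+24\epsilon$ | $24$ | | | |
| closed $G_5$ | $-544+720\epsilon-240\epsilon^2$ | | | | |

*Table 1: Dirac weights, through $\epsilon^2$ for odd $n$ and through $\epsilon$ for even $n$.*

We call a diagram non-factorizable if exactly one end of the gluon lies on the loop. The colour factors of the (non-factorizable, factorizable) diagrams are:

| | open | closed |
|---|---|---|
| $P_{3,5}$ | $(1,1)$ | $(0,3)$ |
| $P_{4,6}$ | $(-\frac16,\frac43)$ | $(\frac12,0)$ |

**One loop.** For unit weight, the $n=1$ amplitude is $-\frac Q3\Pi_VT_9$. The $n=2$ amplitude is $-\frac m2\Pi_T(QT_7+\langle P_8\rangle)$. Here

$$\Pi_V=6\Gamma(\epsilon)\!\int_0^1\!\frac{dx\,x\bar x}{(z-x\bar xs)^{\epsilon}}=\frac1\epsilon+\Pi+O(\epsilon),\qquad \Pi_T=\Gamma(\epsilon)\!\int_0^1\!\frac{dx}{(z-x\bar xs)^{\epsilon}},$$

with $\Pi=-6\int dx\,x\bar x\ln[(z-x\bar xs-i0)/\mu^2]$. For any function of the loop mass, define

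$$f_+=f_0+f_b,\qquad f_-=f_c-\tfrac12f_b .$$

Then $\sum_qQ_qf_q=\frac23f_-$. For $i=3,\dots,6$ one recovers the familiar coefficients

$$Y^{(7)}=(-\tfrac13,-\tfrac49,-\tfrac{20}3,-\tfrac{80}9),\qquad Y^{(8)}=(1,-\tfrac16,20,-\tfrac{10}3),$$

$$Y_3^{(9)}=\tfrac83\Pi_--\tfrac29\Pi_++\tfrac49,\qquad Y_4^{(9)}=\tfrac{16}{27}-\tfrac8{27}\Pi_+,$$

$$Y_5^{(9)}=\tfrac{80}3\Pi_--\tfrac{32}9\Pi_++\tfrac89,\qquad Y_6^{(9)}=\tfrac{320}{27}-\tfrac{128}{27}\Pi_+ .$$

**Counterterms.** One-gluon exchange in $G_k$ has poles proportional to $G_k$, $-\frac14G_{k+2}$ and $5G_k-\frac14G_{k+2}$, each from two diagrams. The first pair lies within a current, the second joins two incoming or two outgoing quarks, and the third is the remaining pair. Field renormalization adds $-2G_k$.

The evanescent operators have $\epsilon$-independent coefficients, so these structures are exactly the counterterms. They contribute $-a/\epsilon$ times the one-loop amplitude of a structure $\chi$ (non-factorizable) or $\zeta$ (factorizable):

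$$\begin{aligned}\text{open:}\quad&\chi=2G_k-\tfrac12G_{k+2},&&\zeta=8G_k-\tfrac12G_{k+2},\\ \text{closed:}\quad&\chi=10G_k-G_{k+2},&&\zeta=0 .\end{aligned}\tag{3}$$

The gluon-penguin counterterm is a multiple of $c_1|_{\epsilon=0}\,P_4$. All overall counterterms are pure poles.

Terms of the form $T_7\times$(a $q^2$-independent constant) will be fixed at the end from $q^2=0$. Accordingly, $\simeq$ denotes equality of poles, up to constant poles multiplying $T_7$.

### 2.2 Diagrams $M_1$ and $M_2$

Consider $n=1$ with the photon on an $s$ or $b$ line. The longitudinal part of the gluon self-energy drops out of the sum of diagrams, and the transverse part cancels the gluon propagator. The unit-weight amplitude $M^{(1)}$ is therefore $\frac{\alpha_s}{4\pi}\frac13$ times the one-loop matrix element of $P_4$, with $\Pi_V(k^2)$ inserted under the integral.

After the subdivergence is removed, the poles are polynomial in masses and momenta. We may thus find them for $m\gg m_b$. Put $\kappa=e^{\gamma_E\epsilon}\Gamma(1+\epsilon)(\mu/m)^{2\epsilon}$.

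The soft region gives $\frac{\alpha_s}{4\pi}\frac{\kappa}{3\epsilon}\langle P_4\rangle_{\rm bare}$. The pole of $\langle P_4\rangle_{\rm bare}$ is $\frac4{3\epsilon}C_FQ_dT_9$.

In the hard region, the coefficient of $T_9$ is the $q^2\!\not\!\eta$ term of the vertex diagram at $m_b=0$, with $\eta\perp p,q$. Use Feynman parameters $\alpha,\alpha'$ for the two quark lines and $\alpha_0=1-\alpha-\alpha'$ for $\Pi_V$. The $s$ and $b$ diagrams together give

$$\begin{aligned}&8aQ_d\,\Gamma(2\epsilon)z^{-2\epsilon}\!\int\! dx\,(x\bar x)^{1+\epsilon}\!\int\! d\alpha\,d\alpha'\,\frac{\alpha_0+(1-\epsilon)(2-\epsilon)\alpha\alpha'}{\alpha_0^{1+\epsilon}}\\&\qquad=-\frac{2aQ_d\kappa^2}{9\epsilon^2}\,\frac{(1+\epsilon)(1-3\epsilon+\epsilon^2)}{(1+2\epsilon)(1+\frac23\epsilon)(1-\epsilon)(1-\frac\epsilon2)(1-\frac\epsilon3)} .\end{aligned}$$

The terms $\ln m/\epsilon$ cancel between the two regions, leaving

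$$M^{(1)}\simeq\frac{\alpha_s}{4\pi}\frac{\langle P_4\rangle_{\rm bare}}{3\epsilon}+aQ_d\Big(-\frac2{9\epsilon^2}+\frac{17}{27\epsilon}\Big)T_9 .\tag{4}$$

### 2.3 Diagrams $M_3$ and $M_4$

Now the loop emits both the photon and a gluon with momentum $k$ and index $\beta$. The off-shell triangle is known [1,3]. We write it as

$$\frac{eQg}{16\pi^2}\Gamma(1+\epsilon)\int_{x+y\le1}\!\!dx\,dy\,\frac{\Omega_\beta}{\mathcal D^{1+\epsilon}},\qquad \mathcal D=z-x\bar xk^2-y\bar yq^2-2xy\,k\!\cdot\!q .$$

Terms proportional to $k_\beta$ cancel between the gluon attachments to $s$ and $b$, and we omit them.

Put $y=\bar xt$ and $\tilde m^2=z-y\bar ys$. Combine the outer quark propagator, $\mathcal D/x\bar x$ and the gluon propagator with Feynman parameters $\rho u$, $\rho\bar u$ and $1-\rho$. With $\tau=\bar ut$, the two attachments are described by

$$\begin{aligned}s:&\quad k=l+\rho(up'-\tau q),&&h=\tau,&&f=\tau s-u(1-s),&&v=f,\\ b:&\quad k=l-\rho(up+\tau q),&&h=u+\tau,&&f=u+\tau s,&&v=hs .\end{aligned}\tag{5}$$

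The combined denominator is $\Delta-l^2$, where

$$\Delta=\frac{\rho\bar u\tilde m^2}{x\bar x}(1+\rho w),\qquad w=\frac{x\bar x\,hf}{\bar u\,\tilde m^2}.\tag{6}$$

The numerators are $\gamma^\beta(\not\!p'-\not\!k)\Omega_\beta$ and $\Omega_\beta P(\not\!p+\not\!k+1)\gamma^\beta$, with $P$ the chiral projector. Between spinors and after averaging over $l$, they take the form $N_0+N_2\,l^2/d$. The amplitude is

$$\frac{e\,aQ}{16\pi^2}\sum_{s,b}\int_0^1\!dx\,dt\,du\,d\rho\;\frac{\rho^{1+\epsilon}\bar u^\epsilon}{x^{1+\epsilon}\bar x^{\epsilon}}\left[\frac{N_0\,\Gamma(1+2\epsilon)}{\Delta^{1+2\epsilon}}-\frac{N_2\,\Gamma(2\epsilon)}{2\Delta^{2\epsilon}}\right].\tag{7}$$

For $n=3$, unit weight and $q\cdot\eta=0$,

$$\tfrac14\Omega_\beta=[\eta\gamma_\beta k](xy\,k\!\cdot\!q+y\bar yq^2)-[\eta\gamma_\beta q](x\bar xk^2+xy\,k\!\cdot\!q)-xy\,k\!\cdot\!\eta\,[\gamma_\beta kq]+xy\,q_\beta[\eta kq].$$

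Again we need only the poles, so we take $m$ large, $m_b=0$ and $\eta\perp p,q$. The soft region is power suppressed and the two attachments are equal. In units of $q^2\bar u\!\not\!\eta P_Lu$,

$$\begin{aligned}\tfrac14N_2={}&(d-1)(d-2)y\bar y+x\bar x\big[(d+2)\rho u+(d^2-4)\rho\tau-d\big]\\&-xy\big[2(d-3)+(d^2-4)\rho(\tfrac u2+\tau)\big].\end{aligned}$$

At $w=0$, $\tilde m^2=z$, all integrals in (7) are Beta functions. They give

$$-\frac{aQ\kappa^2}{\epsilon^2}\,\frac{1-\frac43\epsilon-\frac56\epsilon^2+\frac53\epsilon^3}{(1+2\epsilon)(1-\epsilon)(1-\frac\epsilon2)}\,T_9 .$$

The subdivergence is fixed by (3), since $Q_2$ has $\chi=12$ and $c_3=2$ at $\epsilon=0$. It equals $-2aQ\,\Pi_VT_9/\epsilon$, and indeed accounts for the $\ln m/\epsilon$ term above. Hence

$$M^{(3)}\simeq aQ\Big(-\frac2\epsilon\Pi_V+\frac1{\epsilon^2}+\frac{11}{6\epsilon}\Big)T_9 .\tag{8}$$

### 2.4 Reduction of the odd ranks

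The factorizable $n=1$ amplitude is the two-loop vacuum polarization. After mass renormalization its pole is given by the two-loop QED beta function:

$$M^{(f)}\simeq-\frac{aQ}{2\epsilon}T_9 .\tag{9}$$

From each contraction we subtract the multiple of the $Q_2$ contraction (open $G_1$) that has the same weight at $\epsilon=0$. This multiple is $n_1$ for $c_1$ and $\zeta$, and $n_3$ for $c_3$ and $\chi$. The subtracted terms sum to $n_1B$, $n_3(Q/Q_u)A$ and $n_1(Q/Q_u)C$. The remainders follow from Table 1 and (3), evaluated on $n=1$ for $\chi$ and $\zeta$:

| | $n_1$ | $n_3$ | $\delta c_1$ | $\delta c_3$ | $\delta\chi$ | $\delta\zeta$ |
|---|---|---|---|---|---|---|
| open $G_3$ | 16 | 16 | $8\epsilon$ | $-40\epsilon-48\epsilon^2$ | $-144\epsilon+80\epsilon^2$ | $-96\epsilon+80\epsilon^2$ |
| closed $G_1$ | 2 | 0 | $-4\epsilon$ | $0$ | $-24\epsilon$ | $8\epsilon$ |
| closed $G_3$ | 20 | 12 | $-16\epsilon$ | $-24\epsilon$ | $-288\epsilon+240\epsilon^2$ | $80\epsilon$ |

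All remainders vanish at $\epsilon=0$, so only the poles (4), (8), (9) contribute to

$$\Delta_1=\delta c_1M^{(1)},\qquad\Delta_3=\delta c_3M^{(3)}+\frac{aQ\,\delta\chi}{3\epsilon}\Pi_VT_9,\qquad\Delta_f=\delta c_1M^{(f)}+\frac{aQ\,\delta\zeta}{3\epsilon}\Pi_VT_9 .$$

Define $K=\frac13Y_4^{(9)}+\frac{17}{27}C_FQ_d=-\frac8{81}\Pi_+-\frac{20}{243}$. The finite parts, in units of $\frac{\alpha_s}{4\pi}T_9$, are given in Table 2.

| | $\Delta_1$ | $\Delta_3/C_FQ$ | $\Delta_f/C_FQ$ |
|---|---|---|---|
| open $G_3$ | $8K$ | $32\Pi+\frac43$ | $\frac{68}3-32\Pi$ |
| closed $G_1$ | $-4K$ | $-8\Pi$ | $2+\frac83\Pi$ |
| closed $G_3$ | $-16K$ | $36-48\Pi$ | $8+\frac{80}3\Pi$ |

*Table 2: Finite terms generated by the failure of the Fierz identities.*

### 2.5 Chirality-flipping diagrams

**Rank 2.** Since $c_2=O(\epsilon)$, only poles matter. The overall poles are $m$ times operators of dimension at most five, so on shell they give constants times $T_7$.

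When the photon is on an $s$ or $b$ line, the subdivergence of the quark loop gives the term $Y^{(8)}\langle P_8\rangle$ in (1).

In the factorizable diagrams, each of the two tensor currents has a pole $-a/\epsilon$. With the counterterm (3), these poles combine to $-\frac a\epsilon(2c_2+\zeta)$ times the one-loop amplitude. Table 1 shows that $2c_2+\zeta=O(\epsilon^2)$, so this is again a constant times $T_7$.

**Ranks 0 and 4.** These contain the new $q^2$ dependence. The mass term of the triangle, eq. (4.10) of [3], reads in our notation

$$\Omega_\beta=-2m\big\{c_0\big[(1-4xy)V_\beta-2y(1-2y)j_\beta\big]+c_4\tilde V_\beta\big\},$$

$$V_\beta=k\!\cdot\!q\,\eta_\beta-k\!\cdot\!\eta\,q_\beta,\qquad j_\beta=q^2\eta_\beta-q\!\cdot\!\eta\,q_\beta,\qquad\tilde V_\beta=[\eta qk\gamma_\beta].$$

It is manifestly gauge invariant, so two projections suffice:

- $\perp$: take $\eta\perp p,q$. This measures $R^{(7)}+\frac s2R^{(9)}$, in units of $\bar u\!\not\!\eta P_Lu$.
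- $\parallel$: take $\eta=p'$. This measures $R^{(7)}+\frac12R^{(9)}$, in units of $-p'\!\cdot\!q\;\bar uP_Ru$.

Using the Dirac equation and (5), both attachments give the same expressions:

| | $N_2$ | $N_0^\perp$ | $N_0^\parallel$ |
|---|---|---|---|
| $V$ | $-2$ | $-\frac12\rho^2h(f+hs)$ | $-\rho\tau(1-s)-\rho^2hf$ |
| $\tilde V$ | $-(d-2)(d-3)$ | $-\frac{d-3}2\rho^2h(f-hs)$ | $0$ |
| $j$ | $0$ | $\rho hs$ | $1-s+\rho v$ |

We split (7) into three parts and quote each in units of $-\frac12m\,aQ$.

*(i) The $N_2$ term at $w=0$.* It equals

$$4\Gamma(2\epsilon)\int dx\,dt\,\frac{x^{\epsilon-1}\bar x^\epsilon}{\tilde m^{4\epsilon}}\Big[\omega-\frac{4xy\,c_0}{(1-\epsilon)(2-\epsilon)}\Big],\qquad\omega=\frac{c_0}{(1-\epsilon)(2-\epsilon)}+\frac{c_4(1-2\epsilon)}{2-\epsilon}.$$

To first order, $\omega=4\epsilon$ for $G_1$ and $\omega=80\epsilon$ for $G_3$. With $\lambda=\int dt\,\ln(1-t\bar ts/z)$, the $s$-dependent part is

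$$-\frac{4\omega}\epsilon\lambda+8c_0\int dx\,dt\;y\ln\frac{\tilde m^2}z .$$

The counterterm $-\chi\Pi_T/\epsilon$ adds $\chi\lambda/\epsilon$. On $n=2$ one has $\chi=16\epsilon$ and $320\epsilon$ for the two structures, so $\lambda$ cancels.

*(ii) The remaining $V$ and $\tilde V$ terms.* They are finite, because $w\propto x$ removes the singularity at $x=0$. We may therefore set $c_4=-c_0$. The $\rho$ integrals follow from

$$\int\! d\rho\,\frac{\rho^{k+1}}\Delta=\frac{\phi_k}{hf},\qquad\int\! d\rho\,\rho\ln(1+\rho w)=\frac{\phi_0-\phi_2}2,$$

where $\phi_0=\ln(1+w)$, $\phi_1=1-\phi_0/w$ and $\phi_2=\frac12-\phi_1/w$.

*(iii) The $j$ term.* We use the identity

$$q^2\!\int\! dx\,dy\,\frac{y(1-2y)}{\mathcal D^{1+\epsilon}}=k^2\!\int\! dx\,dy\,\frac{x(1-2x)}{\mathcal D^{1+\epsilon}} .$$

To prove it, integrate $(y\partial_y-x\partial_x)\mathcal D^{-\epsilon}$. The boundary term at $x+y=1$ is odd under $x\to\bar x$ and vanishes.

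The factor $k^2$ cancels the gluon propagator, which sets $\rho=1$. The ultraviolet pole is also odd under $x\to\bar x$. What remains is $-4c_0\sum\int(1-2x)(N_0/s)\Lambda$, with

$$\Lambda=\ln\frac{\tilde m^2(1+w)}z .$$

Up to a constant times $T_7$, the three parts add up to $-\frac12m\,aQ\,c_0X$. The projections of $X$ are

$$X_\perp=\sum_{s,b}\int_0^1\!dx\,dt\,du\,\Big\{4\big[y-(1-2x)h\big]\Lambda-2s\Big(\frac1x-2y\Big)\frac hf\,\phi_2\Big\},\tag{10}$$

$$\begin{aligned}X_\parallel=\sum_{s,b}\int_0^1\!dx\,dt\,du\,\Big\{&4\Big[y-(1-2x)\frac{1-s+v}s\Big]\Lambda-2\Big(\frac1x-2y\Big)\phi_2\\&-2(1-s)\Big(\frac1x-4y\Big)\frac{\tau\,\phi_1}{hf}\Big\},\end{aligned}\tag{11}$$

so that

$$X=\frac{X_\perp-sX_\parallel}{1-s}\,T_7+\frac{2(X_\parallel-X_\perp)}{1-s}\,T_9 .\tag{12}$$

The penguin operators need $z=1$. For $0\le s\le1$ one then has $\tilde m^2\ge\frac34$ and $w\ge-\frac13$. Since $\phi_k\propto w\propto xf$ at small $w$, the integrals converge and are real. The pole $1/s$ in (11) is spurious, because its residue is odd under $x\to\bar x$.

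### 2.6 Results

We add the contributions of Sections 2.4 and 2.5 with their colour factors. With $\ell=\ln(\mu^2/m_b^2)$ and $X$ taken at $z=1$, the two-loop matrix elements are

$$\begin{aligned}R_3={}&B_+-\tfrac12(A_++C_+)+6C_-+\tfrac89X\\&+\big(\tfrac{74}9-\tfrac{16}9\ell\big)T_7+\big(\tfrac{64}9\Pi_-+\tfrac83\big)T_9,\\[2mm]R_4={}&\tfrac{17}6B_0+B_c+\tfrac56B_b+\tfrac1{12}A_+-\tfrac23C_+-\tfrac4{27}X\\&+\big(\tfrac{104}{81}+\tfrac8{27}\ell\big)T_7+\big(\tfrac{80}{81}\Pi_+-\tfrac{32}9\Pi_-+\tfrac{200}{243}\big)T_9,\\[2mm]R_5={}&16B_+-8(A_++C_+)+60C_-+\tfrac{32}9X\\&+\big(\tfrac{12904}{81}-\tfrac{64}9\ell\big)T_7+\big(\tfrac{640}9\Pi_--\tfrac{128}{81}\Pi_+-\tfrac{2912}{243}\big)T_9,\\[2mm]R_6={}&\tfrac{82}3B_0+10B_c+\tfrac{22}3B_b+\tfrac43A_++6A_--\tfrac{32}3C_+-\tfrac{16}{27}X\\&+\big(\tfrac{14596}{243}+\tfrac{32}{27}\ell\big)T_7+\big(\tfrac{6208}{243}\Pi_+-\tfrac{64}3\Pi_--\tfrac{11048}{729}\big)T_9 .\end{aligned}\tag{13}$$

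The loop masses must be defined in the same scheme in $\Pi$ and in $C$.

**The real-photon limit.** The explicit $T_7$ coefficients in (13) are fixed by the condition $R_i^{(7)}(0)=r_i-\frac12\gamma^{(0)\rm eff}_{i7}\ell$. From [3], the rational terms of $r_3,\dots,r_6$ and the anomalous dimensions are

$$\tfrac{2392}{243},\ -\tfrac{761}{729},\ \tfrac{56680}{243},\ \tfrac{5710}{729};\qquad\gamma^{(0)\rm eff}_{i7}=-\tfrac{176}{81},\ -\tfrac{152}{243},\ -\tfrac{6272}{81},\ \tfrac{4624}{243}.$$

In terms of the functions $a(z)$, $b(z)$ and the constant $X_b$ of that paper, at $s=0$

$$A^{(7)}=-\tfrac{58}9-\tfrac89i\pi+2a(z)-\tfrac83\ell,\qquad B^{(7)}=-\tfrac{100}{243}-\tfrac8{81}i\pi+2b(z)+\tfrac8{81}\ell .$$

At $s=0$ and $z=1$, eq. (10) becomes

$$X_\perp=2\!\int\! dx\,dt\,du\;t\Big[\ln(1-x\bar xut)+\ln\Big(1+\frac{x\bar xu(u+\bar ut)}{\bar u}\Big)\Big]=\sqrt3\,\pi-\frac92+4X_b .$$

The coefficients of $a(z)$, $b(z)$, $a(1)$, $b(1)$, $X_b$, $\pi/\sqrt3$ and $i\pi$ in (13) are not adjusted. All of them agree with eq. (3.1) of [3].

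**Zero recoil.** At $s=1$ we have $f=v=h$, and the integrands of (10) and (11) coincide. Thus (12) has no pole there, as required.

**Scale dependence.** Bare two-loop terms scale as $\mu^{4\epsilon}$, and one-loop counterterm diagrams as $\mu^{2\epsilon}$. Let a dot denote $d/d\ln\mu$ at fixed pole masses. Eqs. (4), (8) and (9) then give

$$\dot A^{(9)}=-\tfrac{64}9\Pi-\tfrac{32}9,\qquad\dot B^{(9)}=-\tfrac43Y_4^{(9)}+\tfrac{352}{243},\qquad\dot C^{(9)}=\tfrac{32}{27},\qquad\dot\Pi=2 .$$

The renormalization group requires

$$\dot R_i^{(9)}+\sum_{j=3}^6\gamma^{(0)}_{ij}Y_j^{(9)}=-\gamma^{(1)}_{i9},$$

with $\gamma^{(0)}$ from eq. (6.3) of [3]. On inserting (13), all $q^2$ dependence cancels and we find

$$\gamma^{(1)}_{i9}=-\tfrac{6752}{243},\quad-\tfrac{2192}{729},\quad-\tfrac{84032}{243},\quad-\tfrac{37856}{729}\qquad(i=3,\dots,6).$$

These are the published values [14], which were not used in the calculation. This tests the poles and the $O(\epsilon)$ odd-rank weights. The $O(\epsilon^2)$ weights, which enter the rational $T_9$ constants of $R_5$ and $R_6$, have no such external check.

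## 3 Conclusion

We have calculated the two-loop matrix elements of $P_3,\dots,P_6$ for an off-shell photon. They are given by (13), with the new functions (10)–(12), and are exact in $q^2$ and $m_c$. Together with [11], they provide the two-loop virtual corrections to $b\to s\gamma^*$ for all six four-quark operators. At $q^2=0$ this set reduces to the amplitudes of [2,3].

The penguin Wilson coefficients are small, so we expect a modest effect on decay rates. We have not evaluated it numerically, nor have we considered the corresponding bremsstrahlung.
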